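\documentclass[reqno,10pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{hyperref}

\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\bbE}{{\mathbb{E}}}
\newcommand{\bbN}{{\mathbb{N}}}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cQ}{{\mathcal Q}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ind}{ind}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The Callias Index Formula via the Harmonic Oscillator]
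{The Callias Index Formula via the Harmonic Oscillator}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the Callias formula
\[
\ind(L)=\bigg(\frac{i}{8\pi}\bigg)^{m}\frac{1}{2\,m!}
\int_{\Lambda S^{n-1}}\tr_{\bbC^d}\big(U(dU)^{n-1}\big),
\quad U=\sgn(\Phi), \quad \Lambda \text{ large},
\]
for the Dirac-type operator $L=\cQ+\Phi$ on $\bbR^n$, $n=2m+1\geq 3$. The self-adjoint
matrix potential $\Phi$ is bounded, of class $C^1$, uniformly invertible outside a ball,
and its first derivatives vanish at infinity. This includes the theorem of Gesztesy and
Waurick; in particular, no asymptotic homogeneity is assumed.

The potential is deformed into one that is homogeneous of degree one and has square
$|x|^2$. Then $L^*L$ and $LL^*$ become bounded perturbations of the scalar harmonic
oscillator, and the index is read off from a single term of the Dyson series. No other
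index theorem, no $K$-theory, and no pseudo-differential calculus is used.
\end{abstract}

\maketitle

{\scriptsize{\tableofcontents}}

\section{Introduction}\label{s1}

The index formula of Callias \cite{Ca78} was established by Gesztesy and Waurick
\cite[Theorem~1.1]{GW16} for potentials that need not be asymptotically homogeneous, with a
proof that takes up most of a monograph. The purpose of this note is to derive their
theorem in a few pages from textbook facts about the harmonic oscillator.

We begin with the setting. Let $n=2m+1$ and $m,d\in\bbN$. Let
$\gamma_1,\dots,\gamma_n\in\bbC^{2^m\times2^m}$ generate the Euclidean Dirac algebra,
\begin{equation}\label{1.1}
\gamma_j^*=\gamma_j,\quad
\gamma_j\gamma_k+\gamma_k\gamma_j=2\delta_{jk}I_{2^m},\quad
\gamma_n=(-i)^m\gamma_1\cdots\gamma_{n-1}.
\end{equation}
The last relation is the sign convention of \cite[Appendix~A]{GW16}. In the Hilbert space
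$\cH=L^2\big(\bbR^n;\bbC^{2^m}\otimes\bbC^d\big)$ consider
\begin{equation}\label{1.2}
L=\cQ+\Phi,\quad \cQ=\sum_{j=1}^n\gamma_j\partial_j,\quad
\dom(L)=H^1(\bbR^n)^{2^md},
\end{equation}
where the $\gamma_j$ act on the first tensor factor and $\Phi$ on the second. Our
assumptions are that, for some $c>0$ and $R\geq0$,
\begin{align}
&\Phi\in C^1\big(\bbR^n;\bbC^{d\times d}\big) \text{ is bounded, and }
\Phi(x)=\Phi(x)^*,\quad x\in\bbR^n, \label{1.3}\\
&|\Phi(x)|\geq cI_d,\quad |x|\geq R, \label{1.4}\\
&(\partial_j\Phi)(x)\to0 \text{ as } |x|\to\infty,\quad j\in\{1,\dots,n\}. \label{1.5}
\end{align}
For $|x|>R$ put $U(x)=|\Phi(x)|^{-1}\Phi(x)=\sgn(\Phi(x))$. This function is $C^1$, since
by the Riesz projection formula $\sgn$ is smooth on the invertible self-adjoint matrices.
For $\Lambda>R$ define
\begin{equation}\label{1.6}
\cI(\Lambda)=\frac1\Lambda\sum_{i_1,\dots,i_n=1}^n\varepsilon_{i_1\dots i_n}
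\int_{\Lambda S^{n-1}}\tr_{\bbC^d}\big(U(\partial_{i_1}U)\cdots
(\partial_{i_{n-1}}U)\big)(x)\,x_{i_n}\,d^{n-1}\sigma(x),
\end{equation}
with $\varepsilon_{i_1\dots i_n}$ the Levi-Civita symbol and $d^{n-1}\sigma$ the surface
measure.

\begin{theorem}\label{t1.1}
Let $n=2m+1\geq3$ and assume \eqref{1.3}--\eqref{1.5}. Then $L$ is a Fredholm operator, the
function $\cI(\cdot)$ is constant for sufficiently large arguments, and
\begin{equation}\label{1.7}
\ind(L)=\bigg(\frac{i}{8\pi}\bigg)^{m}\frac{1}{2\,m!}\,
\lim_{\Lambda\to\infty}\cI(\Lambda).
\end{equation}
\end{theorem}

In \cite[Theorem~1.1]{GW16}, formula \eqref{1.7} is obtained under the additional
assumptions that $\Phi\in C_b^2$, that its first derivatives are $O(|x|^{-1})$, and that
its second derivatives are $O(|x|^{-1-\varepsilon})$ for some $\varepsilon>1/2$. Hence that
theorem is contained in Theorem \ref{t1.1}.

The proof consists of three steps.

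\smallskip
\noindent
{\bf Step\,$\boldsymbol{(1)}$:~Passing to a growing potential.} For large $\Lambda$, the
index does not change when $\Phi$ is replaced by
\begin{equation}\label{1.8}
\Psi(x)=|x|\,U(\Lambda x/|x|),\quad x\neq0,\qquad \Psi(0)=0.
\end{equation}

\noindent
{\bf Step\,$\boldsymbol{(2)}$:~Expanding around the harmonic oscillator.} Since
$\Psi(x)^2=|x|^2I_d$, the operator $L_\Psi=\cQ+\Psi$ satisfies
\[
L_\Psi^*L_\Psi=-\Delta+|x|^2-C,\quad L_\Psi L_\Psi^*=-\Delta+|x|^2+C,\quad
C=\sum_{j=1}^n\gamma_j\otimes(\partial_j\Psi),
\]
where $C$ is bounded and homogeneous of degree zero. The index is the difference of the two
heat traces at any time $t>0$. In the expansion of this difference in powers of $C$, the
term of order $k$ is zero for $k<n$ and is $O(t^{k-n})$ for $k>n$. Letting $t\downarrow0$
in the term $k=n$ shows that the index is $2^{1-n}/n!$ times the mean value of
$\tr(C(x)^n)$ over the unit sphere.

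\smallskip
\noindent
{\bf Step\,$\boldsymbol{(3)}$:~Evaluating the mean value.} A pointwise identity shows that
$\tr(C(x)^n)$ is a constant multiple of the integrand in \eqref{1.6} at $\Lambda x$.

\smallskip
We next compare this with earlier proofs, which follow three main routes. The first, that of
\cite{Ca78} and \cite{GW16}, works directly with a bounded potential. There is then
essential spectrum, and the resolvent difference of $L^*L$ and $LL^*$ need not be trace
class even after the matrix trace has been taken \cite[Appendix~B]{GW16}. The proof in
\cite{GW16} accordingly involves spatial cut-offs, pointwise bounds for Green's functions
and their perturbations, Montel's theorem, a separate regularization for $n=3$, and a final
smoothing of $\Phi$. None of these occurs below. F\"urst \cite{Fu23} has given a heat
semigroup version of the direct approach, for operator-valued potentials with additional
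decay of the radial derivative, and Kevo \cite{Ke26} has carried it over to hyperbolic
space. The works \cite{GW16}, \cite{Fu23}, and \cite{Ke26} also treat non-Fredholm
operators, about which we say nothing.

The second route, due to Bott and Seeley \cite{BS78}, starts from the
Fedosov--H\"ormander index theorem \cite{Fe70}, \cite[Sect.~19.3]{Ho85} (see also
\cite{ENN96}). Rabier \cite{Ra08} extended that theorem to $C^1$ coefficients whose
derivatives vanish at infinity, so hypotheses like \eqref{1.5} have been used before.
The third route identifies $\ind(L)$ with the index of a twisted Dirac operator on a
compact hypersurface; see Anghel \cite{An93}, R{\aa}de \cite{Ra94}, Bunke \cite{Bu95}, the
short $KK$-theoretic proof of Kucerovsky \cite{Ku01}, and van den Dungen \cite{Du23}. It
applies to general complete manifolds, but one then invokes the Atiyah--Singer theorem to
arrive at \eqref{1.7}. Thus the second and third routes both rest on another index theorem.

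Several of the ideas used here are borrowed. The heat trace formula for the index is that
of McKean and Singer \cite{MS67}. The vanishing of the low-order terms under the Clifford
trace is already central to \cite{Ca78}, \cite{GW16}, and \cite{Fu23}. The appearance of
the harmonic oscillator for \emph{linear} potentials is classical (cf.\
\cite[Ch.~19]{Ho85}, \cite{Wi82}), and Mehler's formula is a key ingredient of Getzler's
proof of the local index theorem \cite{Ge86}. Closest in spirit to Step~(2) is the work of
Kanno and Sugimoto \cite{KS21}, who treat Callias-type formulas by a formal heat kernel
computation with an unbounded mass term; see \cite{Ka08} for a related rigorous local index
theorem. Finally, Lemma \ref{l3.2} is a variant of the stability of the index for strongly
continuous families in \cite[Sect.~19.1]{Ho85}. What we believe to be new is the use of
\eqref{1.8} as a normal form for an arbitrary $\Phi$. It makes the unperturbed operator
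exactly solvable while keeping the perturbation bounded, so that H\"older's inequality
takes the place of heat kernel asymptotics.

Section \ref{s2} fixes notation and lists the standard facts that we use. Steps (1), (2),
and (3) are carried out in Sections \ref{s3}, \ref{s4}, and \ref{s5}, respectively.
Appendix \ref{sA} recalls the two trace identities for the matrices $\gamma_j$.

\section{Notational Conventions and Standard Facts}\label{s2}

We write $N=2^md$. The scalar product and norm of $\cH$ are $(\cdot\,,\cdot)$ and
$\|\cdot\|$; for a matrix, $\|\cdot\|$ is the operator norm. The Schatten--von Neumann
norms are $\|\cdot\|_{\cB_p}$, with $p=\infty$ standing for the operator norm. The open
ball of radius $\rho$ about the origin is $B(0,\rho)$, and the area of the unit sphere is
\begin{equation}\label{2.1}
\omega_{n-1}=\frac{2\pi^{n/2}}{\Gamma(n/2)}=\frac{2^n\pi^m\,m!}{(n-1)!}.
\end{equation}
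Matrix-valued functions are identified with multiplication operators. Besides basic Hilbert
space theory and Rellich's compactness theorem, we use the following three facts.

\smallskip
\noindent
$(i)$ \emph{Trace ideals} \cite[Chs.~2, 3]{Si05}. If $p_j\in[1,\infty]$ and
$\sum_jp_j^{-1}=1$, then H\"older's inequality
$\|T_1\cdots T_k\|_{\cB_1}\leq\prod_j\|T_j\|_{\cB_{p_j}}$ holds. If $k\geq2$ and the $T_j$
are Hilbert--Schmidt operators in $\cH$ with matrix kernels $T_j(x,y)$, then
$\tr_\cH(T_1\cdots T_k)$ is the integral of
$\tr_{\bbC^N}\big(T_1(x_1,x_2)\cdots T_k(x_k,x_1)\big)$ over $(\bbR^n)^k$.

\smallskip
\noindent
$(ii)$ \emph{The Dyson series} \cite[Sect.~IX.2.1]{Ka80}. If $H_0\geq0$ is self-adjoint and
$B$ is bounded, then for $t>0$,
\begin{equation}\label{2.2}
e^{-t(H_0-B)}=e^{-tH_0}+\sum_{k=1}^\infty t^k\int_{\Sigma_k}
e^{-ts_0H_0}Be^{-ts_1H_0}\cdots Be^{-ts_kH_0}\,ds,
\end{equation}
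where the simplex $\Sigma_k=\{s\in(0,1)^{k+1}\,|\,s_0+\dots+s_k=1\}$ carries the measure
$ds=ds_1\cdots ds_k$ of total mass $1/k!$.

\smallskip
\noindent
$(iii)$ \emph{Mehler's formula} \cite[Sect.~4.2]{BGV92}. Let $h=-\Delta+|x|^2$ be the
self-adjoint operator in $L^2(\bbR^n)$ with form domain
$\{u\in H^1(\bbR^n)\,|\,|x|u\in L^2(\bbR^n)\}$. It has compact resolvent, and $e^{-th}$,
$t>0$, has the integral kernel
\begin{equation}\label{2.3}
K_t(x,y)=[2\pi\sinh(2t)]^{-n/2}
\exp\big(-\tfrac14\tanh(t)|x+y|^2-\tfrac14\coth(t)|x-y|^2\big)
\end{equation}
and the trace
\begin{equation}\label{2.4}
Z(t)=\int_{\bbR^n}K_t(x,x)\,d^nx=[2\sinh(t)]^{-n}\leq(2t)^{-n}.
\end{equation}
From now on, $H_0$ denotes the operator $h\otimes I_N$ in $\cH$.

\section{Dirac-Type Operators with Lipschitz Potentials}\label{s3}

In this section we replace $\Phi$ by $\Psi$. By a \emph{Lipschitz potential} we mean a
globally Lipschitz continuous, possibly unbounded, function $A$ on $\bbR^n$ with values in
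the self-adjoint $d\times d$ matrices. For such $A$ we put
\begin{gather*}
L_A=\cQ+A,\quad \dom(L_A)=\cD_A=\big\{u\in H^1(\bbR^n)^N\,\big|\,Au\in\cH\big\},\\
C_A=\sum_{j=1}^n\gamma_j\otimes(\partial_jA)\in L^\infty\big(\bbR^n;\bbC^{N\times N}\big).
\end{gather*}
By \eqref{1.3} and \eqref{1.5}, $\Phi$ is a Lipschitz potential and $L_\Phi=L$.

\begin{lemma}\label{l3.1}
Let $A$ be a Lipschitz potential. \\[1mm]
$(i)$ If $u\in\cH$ and the distribution $(\cQ+A)u$ belongs to $\cH$, then $u\in\cD_A$ and
\begin{equation}\label{3.1}
\|L_Au\|^2=\|\nabla u\|^2+\|Au\|^2-(u,C_Au).
\end{equation}
$(ii)$ $L_A$ is closed, and $L_A^*=-L_{-A}$.
\end{lemma}
\begin{proof}
$(i)$ By \eqref{1.1} and the Fourier transform, $v,\cQ v\in\cH$ implies
$v\in H^1(\bbR^n)^N$ and $\|\cQ v\|=\|\nabla v\|$. For compactly supported
$v\in H^1(\bbR^n)^N$, integration by parts gives
\[
(\cQ v,Av)+(Av,\cQ v)=(v,A\cQ v-\cQ(Av))=-(v,C_Av),
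\]
so \eqref{3.1} holds for $v$. Given $u$ as in the statement, let $u_k=\chi(\cdot/k)u$,
where $\chi\in C_0^\infty(\bbR^n)$ equals $1$ near $0$. By the product rule,
$(\cQ+A)u_k\in\cH$, and $u_k\to u$, $(\cQ+A)u_k\to(\cQ+A)u$ in $\cH$. As $Au_k\in\cH$, also
$\cQ u_k\in\cH$, and hence $u_k\in H^1(\bbR^n)^N$. Applied to $u_k-u_\ell$, identity
\eqref{3.1} shows that $\nabla u_k$ and $Au_k$ converge in $L^2$. Thus $u\in\cD_A$, and
\eqref{3.1} passes to the limit.

$(ii)$ The approximation just used, followed by mollification, shows that
$C_0^\infty(\bbR^n)^N$ is dense in $\cD_A$ in the graph norm. Hence $L_A^*$ acts as
$-\cQ+A$ on all $v\in\cH$ with $(-\cQ+A)v\in\cH$. By $(i)$, this means $L_A^*=-L_{-A}$. In
particular, $L_A=-L_{-A}^*$ is closed.
\end{proof}

The next lemma requires only locally uniform continuity in the parameter, and it allows the
domains to vary.

\begin{lemma}\label{l3.2}
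Let $A_t$, $t\in[0,1]$, be Lipschitz potentials with a common Lipschitz constant, such that
$(t,x)\mapsto A_t(x)$ is continuous. Suppose that there are $\delta,\rho>0$ such that for
every $t\in[0,1]$,
\begin{equation}\label{3.2}
A_t(x)^2\geq\big(\delta+\|C_{A_t}(x)\|\big)I_d\quad\text{for a.e.\ $x$ with $|x|>\rho$}.
\end{equation}
Then the operators $L_t=L_{A_t}$ are Fredholm, and $\ind(L_t)$ is independent of $t$.
\end{lemma}
\begin{proof}
By \eqref{3.1}, \eqref{3.2}, and the uniform bound on $C_{A_t}$, there is $b>0$ with
\begin{equation}\label{3.3}
\|u\|_{H^1}\leq b\big(\|L_tu\|+\|u\|_{L^2(B(0,\rho))}\big),\quad
u\in\dom(L_t),\; t\in[0,1].
\end{equation}
This has the following consequence.
\begin{itemize}
\item[$(*)$] Let $t_k\to t$, let $u_k\in\dom(L_{t_k})$ be bounded in $\cH$, and let
$L_{t_k}u_k\to f$ in $\cH$. Then a subsequence of $\{u_k\}$ converges weakly to some
$u\in\dom(L_t)$ with $L_tu=f$. If $u=0$, this subsequence converges in norm.
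\end{itemize}
Indeed, by \eqref{3.3} and Rellich's theorem, a subsequence converges to some $u$ weakly in
$H^1$ and in norm in $L^2(B(0,\rho))$. Since $A_{t_k}\to A_t$ locally uniformly,
$(\cQ+A_t)u=f$ in the sense of distributions, and $u\in\dom(L_t)$ by Lemma
\ref{l3.1}\,$(i)$. If $u=0$, then $f=0$, and \eqref{3.3} gives convergence in norm.

Taking $t_k=t$ and $f=0$ in $(*)$, one sees that $\ker(L_t)$ contains no infinite
orthonormal sequence, and that there are no unit vectors $u_k\perp\ker(L_t)$ with
$L_tu_k\to0$: in either case the weak limit would be $0$. So $L_t$ has finite-dimensional
kernel and closed range. The hypotheses also hold for $-A_t$, so by Lemma
\ref{l3.1}\,$(ii)$ the same is true of $L_t^*$. Thus $L_t$ is Fredholm.

Now suppose that $t_k\to t$ and $\ind(L_{t_k})>\ind(L_t)$ for all $k$. The space
$E_k=\{u\in\dom(L_{t_k})\,|\,L_{t_k}u\in\ker(L_t^*)\}$ satisfies
\begin{align*}
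\dim(E_k)&=\dim(\ker(L_{t_k}))+\dim\big(\ker(L_t^*)\cap\ran(L_{t_k})\big)\\
&\geq\ind(L_{t_k})+\dim(\ker(L_t^*))>\dim(\ker(L_t)).
\end{align*}
Hence there is $u_k\in E_k$ with $u_k\perp\ker(L_t)$ and $\|u_k\|+\|L_{t_k}u_k\|=1$. Along
a subsequence, $L_{t_k}u_k$ converges to some $f$ in the finite-dimensional space
$\ker(L_t^*)$. With $u$ as in $(*)$ one has $f=L_tu\perp\ker(L_t^*)$, so $f=0$. Then $u$
both lies in $\ker(L_t)$ and is orthogonal to it, so $u=0$. By $(*)$, this contradicts the
normalization of $u_k$.

Therefore $\ind(L_s)\leq\ind(L_t)$ for all $s$ near $t$. The family $-A_t$ gives the
opposite inequality. Thus the index is locally constant, and hence constant, on $[0,1]$.
\end{proof}

Using \eqref{1.5}, fix $\Lambda_0>R$ such that the directional derivatives of $\Phi$ obey
\begin{equation}\label{3.4}
\|(\partial_v\Phi)(x)\|\leq c^2/(2n),\quad |x|\geq\Lambda_0,\; |v|\leq1.
\end{equation}

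\begin{proposition}\label{p3.3}
Assume \eqref{1.3}--\eqref{1.5}, let $\Lambda\geq\Lambda_0$, and define $\Psi$ by
\eqref{1.8}. Then $\Psi$ is a Lipschitz potential, $L$ and $L_\Psi$ are Fredholm, and
$\ind(L)=\ind(L_\Psi)$.
\end{proposition}
\begin{proof}
The function $\Psi$ is continuous. Its first derivatives are continuous on
$\bbR^n\backslash\{0\}$ and homogeneous of degree zero, hence bounded. So $\Psi$ is a
Lipschitz potential. Put $M=\sup_{x\neq0}\|C_\Psi(x)\|$. We apply Lemma \ref{l3.2} twice,
with $\delta=c^2/2$.

First, let
\[
A_t=\Phi\circ p_t,\quad p_t(x)=x/\max\{1,t|x|/\Lambda\},\quad t\in[0,1].
\]
Here $p_0$ is the identity, and for $t>0$ the map $p_t$ is the nearest-point projection
onto the closed ball of radius $\Lambda/t$. Each $p_t$ is $1$-Lipschitz and maps
$\{|x|\geq\Lambda\}$ into itself. By \eqref{1.4} and \eqref{3.4}, one has $A_t^2\geq c^2I_d$
and $\|C_{A_t}\|\leq c^2/2$ a.e.\ on this set. So \eqref{3.2} holds with $\rho=\Lambda$.

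Second, let $\widetilde A_t=(1-t)A_1+t\Psi$ and $\rho=\Lambda+c+M/(2c)$. For $|x|>\rho$ and
$y=\Lambda x/|x|$ one has $A_1(x)=\Phi(y)$, and hence
\[
\widetilde A_t(x)=U(y)\big[(1-t)|\Phi(y)|+t|x|I_d\big].
\]
The two factors commute, $U(y)^2=I_d$, and the bracket is bounded below by
$c+t(|x|-c)\geq c+tM/(2c)$. Thus $\widetilde A_t(x)^2\geq(c^2+tM)I_d$, whereas
$\|C_{\widetilde A_t}(x)\|\leq c^2/2+tM$. So \eqref{3.2} holds again.

Since $A_0=\Phi$, $A_1=\widetilde A_0$, and $\widetilde A_1=\Psi$, the assertion follows.
\end{proof}

\section{Derivation of the Trace Formula}\label{s4}

Throughout this section $\Psi$ is as in Proposition \ref{p3.3}, $C=C_\Psi$, and
$M=\sup_{x\neq0}\|C(x)\|$. Recall that $C$ is continuous on $\bbR^n\backslash\{0\}$ and
homogeneous of degree zero. Our goal is the following result.

\begin{theorem}\label{t4.1}
One has
\begin{equation}\label{4.1}
\ind(L_\Psi)=\frac{2^{1-n}}{n!}\,\mu,\quad\text{where}\quad
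\mu=\frac1{\omega_{n-1}}\int_{S^{n-1}}\tr_{\bbC^N}\big(C(x)^n\big)\,d^{n-1}\sigma(x).
\end{equation}
\end{theorem}

We first compute the one limit needed in its proof.

\begin{lemma}\label{l4.2}
Let $a_1,\dots,a_n>0$ and $t=a_1+\dots+a_n$. Then, as $t\downarrow0$,
\begin{equation}\label{4.2}
Z(t)^{-1}\tr_\cH\big(Ce^{-a_1H_0}\cdots Ce^{-a_nH_0}\big)\longrightarrow\mu,
\end{equation}
uniformly with respect to the choice of the $a_j$.
\end{lemma}
\begin{proof}
By \eqref{2.3}, \eqref{2.4}, and the semigroup law,
\[
Z(t)^{-1}K_{a_1}(x_1,x_2)K_{a_2}(x_2,x_3)\cdots K_{a_n}(x_n,x_1)
\]
is a probability density on $(\bbR^n)^n$. If the random vector $(X_1,\dots,X_n)$ has this
density, then the left-hand side of \eqref{4.2} is the expectation
$\bbE\tr_{\bbC^N}(C(X_1)\cdots C(X_n))$. The density $K_t(x,x)/Z(t)$ of $X_1$ is radial, so
the homogeneity of $C$ gives $\bbE\tr_{\bbC^N}(C(X_1)^n)=\mu$. Replacing the factors
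$C(X_j)$ by $C(X_1)$ one at a time, one sees that the two sides of \eqref{4.2} differ by at
most
\begin{equation}\label{4.3}
NM^{n-1}\sum_{j=2}^n\bbE\|C(X_1)-C(X_j)\|.
\end{equation}

Fix $j\geq2$ and put $a=a_1+\dots+a_{j-1}$, $a'=t-a$. The pair $(X_1,X_j)$ has the density
$K_a(x,y)K_{a'}(y,x)/Z(t)$, which by \eqref{2.3} is a constant multiple of
\[
\exp\big(-\tfrac14[\tanh(a)+\tanh(a')]\,|x+y|^2
-\tfrac14[\coth(a)+\coth(a')]\,|x-y|^2\big).
\]
Thus $X_1+X_j$ and $X_1-X_j$ are independent, centered, isotropic Gaussian vectors, and the
variance of the second divided by that of the first is
\[
\kappa^2=\frac{\tanh(a)+\tanh(a')}{\coth(a)+\coth(a')}=\tanh(a)\tanh(a')\leq t^2.
\]
In other words, $(X_1,X_j)$ is distributed as a positive multiple of
$(\xi+\kappa\eta,\xi-\kappa\eta)$, where $0<\kappa\leq t$ and $\xi,\eta$ are independent
standard Gaussian vectors in $\bbR^n$. By homogeneity,
\[
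\bbE\|C(X_1)-C(X_j)\|=\bbE\|C(\xi+\kappa\eta)-C(\xi-\kappa\eta)\|.
\]
The right-hand side depends on $\kappa$ alone. It tends to $0$ as $\kappa\downarrow0$ by
dominated convergence, because $C$ is bounded and is continuous away from the origin. Hence
\eqref{4.3} tends to $0$ uniformly as $t\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4.1}]
Since $\Psi(x)^2=|x|^2I_d$, the space $\cD_\Psi$ is the form domain of $H_0$. Lemma
\ref{l3.1}, applied to $\pm\Psi$, shows that the closed forms $\|L_\Psi u\|^2$ and
$\|L_\Psi^*u\|^2$ are those of $H_0-C$ and $H_0+C$. Hence
\[
L_\Psi^*L_\Psi=H_0-C,\quad L_\Psi L_\Psi^*=H_0+C.
\]
By the min-max principle, these operators have discrete spectrum and their eigenvalues
differ from those of $H_0$ by at most $M$, so their heat semigroups are trace class. For
$\lambda>0$, the operator $L_\Psi$ maps $\ker(L_\Psi^*L_\Psi-\lambda)$ bijectively onto
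$\ker(L_\Psi L_\Psi^*-\lambda)$, with inverse $\lambda^{-1}L_\Psi^*$. The nonzero
eigenvalues therefore cancel, and
\begin{equation}\label{4.4}
\ind(L_\Psi)=\tr_\cH\big(e^{-t(H_0-C)}-e^{-t(H_0+C)}\big),\quad t>0.
\end{equation}

For $k\in\bbN$ and $s\in\Sigma_k$ let
\[
T_k(t,s)=e^{-ts_0H_0}Ce^{-ts_1H_0}\cdots Ce^{-ts_kH_0}.
\]
As $\|e^{-ts_jH_0}\|_{\cB_{1/s_j}}=(NZ(t))^{s_j}$, H\"older's inequality gives
\begin{equation}\label{4.5}
\|T_k(t,s)\|_{\cB_1}\leq NZ(t)M^k.
\end{equation}
Moreover, $T_k(t,\cdot)$ is continuous in trace norm on $\Sigma_k$. So for $B=\pm C$ the
integrals and the series in \eqref{2.2} converge in trace norm, and \eqref{4.4} becomes
\begin{equation}\label{4.6}
\ind(L_\Psi)=2\sum_{k\text{ odd}}t^k\int_{\Sigma_k}\tr_\cH(T_k(t,s))\,ds,\quad t>0.
\end{equation}

\emph{The terms $k<n$.} Since $H_0$ acts trivially on the factor $\bbC^{2^m}$, the operator
$T_k(t,s)$ is a finite sum of operators $\gamma_{i_1}\cdots\gamma_{i_k}\otimes S$, with $S$
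trace class in $L^2(\bbR^n)^d$. For odd $k<n$ its trace vanishes by Lemma \ref{lA.1}.

\emph{The terms $k>n$.} By \eqref{4.5} and \eqref{2.4}, their total contribution to
\eqref{4.6} has modulus at most
\[
2N(2t)^{-n}\sum_{k>n}\frac{(Mt)^k}{k!}=O(t),\quad t\downarrow0.
\]

\emph{The term $k=n$.} By cyclicity, $\tr_\cH(T_n(t,s))$ is the trace in \eqref{4.2} with
$a_j=ts_j$ for $j<n$ and $a_n=t(s_n+s_0)$. As $t^nZ(t)\to2^{-n}$, Lemma \ref{l4.2} shows
that the contribution of this term tends to $2\cdot2^{-n}\mu/n!$.

Letting $t\downarrow0$ in \eqref{4.6} now yields \eqref{4.1}.
\end{proof}

\section{The Proof of Theorem \ref{t1.1}}\label{s5}

It remains to express $\mu$ in terms of $U$.

\begin{proof}[Proof of Theorem \ref{t1.1}]
Fix $\Lambda\geq\Lambda_0$ and let $\Psi$, $C$, and $\mu$ be as in Section \ref{s4}. All
sums below run over $i_1,\dots,i_n\in\{1,\dots,n\}$. We claim that for $|x|=1$,
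\begin{align}
\tr_{\bbC^N}\big(C(x)^n\big)
&=(2i)^m\sum\varepsilon_{i_1\dots i_n}
\tr_{\bbC^d}\big((\partial_{i_1}\Psi)\cdots(\partial_{i_n}\Psi)\big)(x) \label{5.1}\\
&=(2i)^m\,n\Lambda^{n-1}\sum\varepsilon_{i_1\dots i_n}
\tr_{\bbC^d}\big(U(\partial_{i_1}U)\cdots(\partial_{i_{n-1}}U)\big)(\Lambda x)\,x_{i_n}.
\label{5.2}
\end{align}
Equality \eqref{5.1} follows from Lemma \ref{lA.1}. The sums in \eqref{5.1} and \eqref{5.2}
do not depend on the choice of positively oriented orthonormal coordinates, because
$\varepsilon_{i_1\dots i_n}$ is an $SO(n)$-invariant tensor. In comparing them we may
therefore assume $x=(0,\dots,0,1)$. At this point \eqref{1.8} gives
\[
(\partial_n\Psi)(x)=U(\Lambda x),\qquad
(\partial_j\Psi)(x)=\Lambda(\partial_jU)(\Lambda x),\quad j<n.
\]
In each nonzero term of \eqref{5.1}, the index $n$ occupies exactly one of $n$ positions. A
cyclic permutation moving it to the last position changes neither the trace nor, since $n$
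is odd, the sign $\varepsilon_{i_1\dots i_n}$. So the sum is $n$ times its part with
$i_n=n$. Moving the last factor $U(\Lambda x)$ to the front of the trace gives \eqref{5.2}.

Integrating \eqref{5.2} over $S^{n-1}$ and substituting $y=\Lambda x$, one obtains
$\omega_{n-1}\mu=n(2i)^m\cI(\Lambda)$. By Proposition \ref{p3.3}, $L$ is Fredholm and has
the same index as $L_\Psi$. Theorem \ref{t4.1} and \eqref{2.1} now give
\[
\ind(L)=\frac{2^{1-n}}{n!}\cdot\frac{(n-1)!}{2^n\pi^m\,m!}\cdot n(2i)^m\,\cI(\Lambda)
=\bigg(\frac{i}{8\pi}\bigg)^m\frac1{2\,m!}\,\cI(\Lambda).
\]
Since $\Lambda\geq\Lambda_0$ was arbitrary, $\cI(\cdot)$ is constant on
$[\Lambda_0,\infty)$, and \eqref{1.7} follows.
\end{proof}

The sign and the constant can be checked on the standard example.

\begin{example}\label{e5.1}
Let $n=3$, $d=2$, let $\gamma_j=\sigma_j$ be the Pauli matrices, and suppose that
$\Phi(x)=\sum_j\sigma_jx_j/|x|$ for large $|x|$. Then $\Psi(x)=\sum_j\sigma_jx_j$, and
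$C=\sum_j\sigma_j\otimes\sigma_j$ is constant, with eigenvalues $1,1,1,-3$. Hence
$\mu=-24$, and \eqref{4.1} gives $\ind(L)=-1$, in agreement with \cite[Sect.~13]{GW16}.
This can also be seen directly: the lowest eigenvalue of $h$ is $3$ and is simple, so
$H_0-C$ is invertible, while $H_0+C$ has a one-dimensional kernel.
\end{example}

\begin{remark}\label{r5.2}
If $\Phi$ has no radial limits at infinity, the family $\Phi\circ p_t$ in Proposition
\ref{p3.3} is not continuous in the supremum norm at $t=0$. Lemma \ref{l3.2} does not
require this, which is why asymptotic homogeneity of $\Phi$ plays no role in the proof.
\hfill$\diamond$
\end{remark}

\appendix

\section{Traces in the Euclidean Dirac Algebra}\label{sA}

The following identities are well known (cf.\ \cite{Ca78}, \cite[Appendix~A]{GW16}). We
include the proof for completeness.

\begin{lemma}\label{lA.1}
Assume \eqref{1.1}. Then $\tr_{\bbC^{2^m}}(\gamma_{i_1}\cdots\gamma_{i_k})=0$ for all odd
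$k<n$, and
\[
\tr_{\bbC^{2^m}}(\gamma_{i_1}\cdots\gamma_{i_n})=(2i)^m\varepsilon_{i_1\dots i_n}.
\]
\end{lemma}
\begin{proof}
Let $k\leq n$ be odd. If some $\ell\in\{1,\dots,n\}$ does not occur among $i_1,\dots,i_k$,
then conjugation by $\gamma_\ell$ reverses the sign of $\gamma_{i_1}\cdots\gamma_{i_k}$, so
the trace is zero. Otherwise $k=n$, the indices form a permutation of $1,\dots,n$, and
\eqref{1.1} gives
\[
\gamma_{i_1}\cdots\gamma_{i_n}=\varepsilon_{i_1\dots i_n}\gamma_1\cdots\gamma_n
=\varepsilon_{i_1\dots i_n}\,i^m\gamma_n^2=\varepsilon_{i_1\dots i_n}\,i^mI_{2^m}.
\qedhere
\]
\end{proof}

\end{document}
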